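# Horizontal Visibility graphs of type-II intermittency renormalize to a line of fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the renormalization group (RG) flow of Horizontal Visibility graphs generated by the type-II intermittent map $x\mapsto(1+\epsilon)x+x^3 \bmod 1$. The accepted picture is that every $\epsilon>0$ flows to the graph $G_{\rm rand}$ of an uncorrelated series. We show that $G_{\rm rand}$ is not a fixed point, and we construct a continuous line of fixed points $G_\Lambda$. We then prove, for the deterministic map and almost every $\epsilon\in(0,1/200]$, that the flow converges to $G_{1+\epsilon}$. The fraction of nodes of degree 2 in the limit is exactly $1-(1+\epsilon)^{-1/(1+2\epsilon)}$, so the limit determines the distance to the bifurcation.

## I. Introduction

The Horizontal Visibility (HV) graph of a time series has one node per datum, and two nodes are linked when all data between them are lower than both [1]. These graphs carry a natural RG transformation $\mathcal R$, which deletes every node of degree 2. It was introduced for the Feigenbaum scenario [2] and then applied to type-I intermittency [3].

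Núñez, Lacasa and Gómez [4] treated type-II intermittency. They described the degree statistics of its graphs and proposed a flow diagram in which all chaotic orbits are attracted by $G_{\rm rand}$. Their argument is heuristic: renormalization erases the laminar trends and should leave an uncorrelated series. The same attractor is proposed in [2,3], and the diagram is still the reference picture in the later study [5] of $\mathcal R$. We know of no proof of convergence of this flow for a chaotic map.

Here we prove such a theorem, and the limit is not the expected one. For almost every $\epsilon\in(0,1/200]$,
$$\mathcal R^pG(\epsilon)\longrightarrow G_{1+\epsilon}\quad(p\to\infty),\qquad P_{G_\Lambda}(k=2)=1-\Lambda^{-1/(2\Lambda-1)} .\tag{1}$$
The proof makes no assumption of random or independent reinjection. It covers a class of convex maps, within which the limit depends only on the multiplier $\Lambda$ of the unstable fixed point.

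We draw on several known ideas. HV graphs are closely related to Cartesian and merge trees [6,7], on which $\mathcal R$ acts by erasing leaves. Invariance under erasure has been studied for Galton–Watson and level-set trees [8,9], and leaf peeling of random recursive trees is analysed by a heuristic travelling-wave method in [10]. Our recursion (10) is the one that governs the height of a random binary search tree [11–13]. Its travelling waves are known [13,14], and the selection of a wave by the tail of the initial data is classical [15]. The new results are the invariant graphs built from these waves and the proof that a deterministic intermittent orbit selects one of them.

Section II collects estimates on the map. Section III expresses $\mathcal R$ through node lifetimes and shows that the highest part of an orbit is close to an independent model. Section IV constructs the fixed points (Theorem 9) and proves convergence (Theorem 10).

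## II. Type-II intermittency: the map and its statistical properties

Let $F=f \bmod 1$ on $[0,1)$, where $f\in C^2[0,1]$ is convex, $f(0)=0$ and $f(1)>1$. Define $x_r$ by $f(x_r)=1$, and put
$$\Lambda=f'(0),\qquad \beta=2\Lambda-1,\qquad Y=[x_r,1),\qquad a_n=\lim_{x\uparrow1}F^n(x).$$
We assume:

- **(H1)** $1<\Lambda\le1.005$ and $f'(x_r)>7/3$.
- **(H2)** $cn^{-3}\le a_n\le1-cn^{-3}$ for some $c>0$ and all $n\ge1$.

Below, $c$ and $K$ denote positive constants that depend only on the map.

**Lemma 1.** *For $f(x)=(1+\epsilon)x+x^3$, (H1) and (H2) hold for almost every $\epsilon\in(0,1/200]$.*

*Proof.* Since $f(2/3)<1$, we have $x_r>2/3$, which gives (H1).

For $\epsilon\in[0,1)$ let $\tilde a_1=\epsilon$ and $\tilde a_{n+1}=F(\tilde a_n)$. By induction, $[0,1)$ splits into finitely many intervals $[e,e')$ on which $\tilde a_n$ is an increasing convex function of $\epsilon$ with $\tilde a_n(e)=0$. Indeed, $b=(1+\epsilon)\tilde a_n+\tilde a_n^3$ has the same properties, and we cut where $b$ is an integer.

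Let $\Sigma_n=\sum_e1/\tilde a_n'(e)$, so that $\Sigma_1=1$. At an old endpoint, $b'(e)=(1+e)\tilde a_n'(e)$. On the interval just left of a new endpoint $e$, $b$ rises by 1, so by convexity $1/b'(e)$ is at most the length of that interval. Thus $\Sigma_{n+1}\le\Sigma_n+1$.

It follows that $\{\epsilon:\tilde a_n\notin[n^{-3},1-n^{-3}]\}$ has measure at most $2n^{-3}\Sigma_n\le2n^{-2}$. Outside a countable set no $\tilde a_n$ vanishes, and then $\tilde a_n=a_n$. The Borel–Cantelli lemma gives (H2). ∎

### A. Backward orbits

A piecewise convex map with increasing branches that start from 0, and with $F'(0)>1$, has a unique absolutely continuous invariant probability $d\mu=h\,dx$. This measure is exact, and $h$ is bounded and nonincreasing [16]. Since $F'\ge\Lambda>1$, the transfer operator $\mathcal Lq(x)=\sum_{F(x')=x}q(x')/F'(x')$ then satisfies [17]
$$\Big\|\mathcal L^tq-h\!\int\! q\,\Big\|_\infty\le K\theta^t\|q\|_{BV},\qquad\theta<1.$$
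We use right-continuous versions and half-open intervals, so these bounds hold at every point. Let $\psi$ be the inverse of the first branch. The inequality $h\ge(\psi^t)'\,h\circ\psi^t$, for large $t$, gives $\inf h>0$.

The inverse branches $\psi_w$ of $F^t$ are labelled by words $w$ of length $t$. Each is increasing and concave, and has domain $[0,b_w)$ with $b_w\in\{1,a_1,\dots,a_t\}$. Also $\log\psi_w'$ is $K$-Lipschitz (bounded distortion).

Let $(x_t)_{t\in\mathbb Z}$ be the stationary two-sided orbit. Its past $X_t=x_{-t}$ is a Markov chain. Given $X_0=x$, the probability of following the branches in $w$, and that of lying in an interval $J$, satisfy
$$P_x(w)=\frac{h(\psi_wx)\,\psi_w'(x)}{h(x)},\qquad|P_x(X_t\in J)-\mu(J)|\le K\theta^t .\tag{2}$$

### B. Returns to the top of the interval

Let $U=[z,1)$ have small measure $v=\mu(U)$, and let $\tau$ be the first $t\ge1$ with $X_t\in U$. The symbol $\lesssim$ means "at most, up to a fixed power of $\log(1/v)$". Put $m=\lceil\log^2(1/v)\rceil$, so that $\theta^m$ is smaller than any power of $v$.

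Let $U_n=[z_n,1)$ be the rightmost maximal interval on which $F,\dots,F^n$ are continuous. Then $F^tU_n=[F^tz_n,a_t)$ for $t\le n$, and $F^nz_n=0$. Bounded distortion gives $\mu(U_n)\asymp a_n/(F^n)'(1^-)$. Hence $n\asymp\log(1/\mu(U_n))$, and by (H2) $\mu(U_n)\le Kn^3\mu(U_{n+1})$. So every small $v$ is within logarithmic factors of some $\mu(U_n)$. Two facts will be used repeatedly for large $n$:

- For $1\le t<n$, $F^tU_n$ misses $U_n$, by (H2).
- For $t\ge n$, the event $X_t\in U_n$ is decided by the branches followed.

**Lemma 2.**

(a) *$P_x(X_t\in U)\lesssim v$ for all $t\ge1$ and $x\in U\cup[0,v]$.*

(b) *For all $x$, $E_x\tau\lesssim1/v$, and $P_x(\tau>m^2/v)$ is smaller than any power of $v$.*

(c) *$|P_x(X_\tau\in J)-\mu(J)/v|\lesssim v$ for $x\in U$ and intervals $J\subset U$.*

*Proof.* (a) After enlarging $U$ we may assume $U=U_n$. For $t\le n$ a point has at most one $t$-th preimage in $U$. For $t=n$, the derivative of $F^n$ on $U$ is $\gtrsim1/v$, so the bound holds for every $x$. The Markov property extends it to $t>n$. For $t<n$, $F^tU$ misses $U$. If it meets $[0,v]$, its length is at least $a_t-v\gtrsim1$, and again $(F^t)'\gtrsim1/v$ on $U$.

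(b) By (2), every block of $m$ steps ends in $U$ with conditional probability at least $v/2$.

(c) This is a standard hitting-time argument (cf. [18]). By (2),
$$\sum_{t\ge0}P_x(\tau>t,\ X_{t+m}\in J)=(\mu(J)+O(\theta^m))\,E_x\tau .$$
The left side is the mean number of visits to $J$ during $[m,\tau+m)$. By (a), applied at times $0$ and $\tau$, it differs from $P_x(X_\tau\in J)$ by $\lesssim v$. Taking $J=U$ gives $|vE_x\tau-1|\lesssim v$, and (c) follows. ∎

**Lemma 3.** *Let $x<x'$ lie both in $U$ or both in $[0,v]$. Then $h(x)\le(1+Kv)h(x')$, and the chains from $x$ and $x'$ can be coupled to follow the same branches forever with probability at least $1-Kv$.*

*Proof.* By (H2), $[x,x']$ contains none of $a_1,\dots,a_m$. Hence the same words contribute to $\mathcal L^m1(x)$ and $\mathcal L^m1(x')$, and bounded distortion gives $\mathcal L^m1(x)\le e^{Kv}\mathcal L^m1(x')$. Since $\|\mathcal L^m1-h\|_\infty\le K\theta^m$, the first claim follows.

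Both $h\circ\psi_w$ and $\psi_w'$ are nonincreasing. So (2) gives $P_x(w)\ge P_{x'}(w)\,h(x')/h(x)$ for every word of every length, which yields the coupling. ∎

### C. Records

Let $L$ be the number of records (new maxima) of $X_1,X_2,\dots$ that lie in $Y\setminus U$. Let $R(y)$ be the number of records of $y,Fy,F^2y,\dots$ in $Y\setminus U$. The first term of a sequence counts as a record.

**Lemma 4.** *With $\gamma=6/5$, we have $\ \sup_xE_x\gamma^L\cdot\int_Y\gamma^R\,d\mu\le K/v$.*

*Proof.* We choose intervals $Y=Y_0\supset Y_1\supset\cdots$ with right end 1, and call $C_i=Y_i\setminus Y_{i+1}$ the cells. Let $\pi_i(x)$ be the probability that the first visit of $X_1,X_2,\dots$ to $Y_i$ lies in $C_i$.

*High cells.* Inside a small fixed interval $Y_*=[z_*,1)$ we take $\mu(Y_{i+1})=\mu(Y_i)/2$. By Lemma 2(c), $\pi_i\le0.51$ on $Y_i$.

*Low cells.* Fix $t_0$ such that every chain visits $Y_*$ within $t_0$ steps with probability at least $0.99$. Fix $\eta>0$ with $f'\ge7/3$ on $[x_r-\eta,1]$. Cut $Y\setminus Y_*$ into finitely many cells $C$ on which $h$ varies by a factor at most $1.01$, and on which each $F^t$, $t\le t_0$, is continuous with image shorter than $\eta$.

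Let $1\le t_1<t_2<\cdots\le t_0$ be the times at which $F^tC$ meets $C$. At times $0,t_1,\dots,t_{s-1}$ the orbit of any point of $C$ lies in $[x_r-\eta,1)$, so $(F^{t_s})'\ge(7/3)^s$ on $C$. Each $F^{t_s}$ is injective on $C$. Therefore, on $C_i$,
$$\pi_i\le0.01+1.01\sum_{s\ge1}(3/7)^s<0.8<1/\gamma .$$

The interval $Y\setminus U$ meets the cells $C_0,\dots,C_I$, where $I=\log_2(1/v)+O(1)$. The number of records in $C_i$ is at most the number $S_i$ of visits to $C_i$ before the first visit to $Y_{i+1}$.

*Backward records.* Given the chain up to its first visit to $Y_i$, $S_i$ is dominated by a geometric variable on $\{1,2,\dots\}$. A high cell thus contributes to $E_x\gamma^L$ a factor at most $0.49\gamma/(1-0.51\gamma)<1.52$, and a low cell contributes a finite factor. So $E_x\gamma^L\le K\,1.52^I$.

*Forward records.* Define $S_i$ along the forward orbit, and let $T_i=\int_{Y_i}\gamma^{S_i+\dots+S_I}d\mu$. Decompose according to $S_i=s$ and shift time to the first entry into $Y_{i+1}$. Invariance of $\mu$ under the first return to $Y_i$ gives
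$$T_i=\sum_{s\ge0}\gamma^s\int_{Y_{i+1}}P_x(\text{the first $s$ visits to $Y_i$ lie in $C_i$})\;\gamma^{S_{i+1}+\dots+S_I}\,d\mu(x).$$
Thus $T_i\le T_{i+1}/(1-0.51\gamma)\le2.58\,T_{i+1}$ for a high cell, and $T_i\le KT_{i+1}$ for a low one. Also $T_{I+1}\le v$.

Since $1.52\times2.58<4$, the product in the lemma is at most $Kv\,4^I\le K/v$. ∎

## III. From intermittent series to Horizontal Visibility graphs

Almost surely the orbit has no ties, and every datum has a higher one on each side. A node then has degree 2 exactly when it is a local minimum. Deleting local minima does not change the visibility among the other nodes. So $\mathcal R^pG$ is the HV graph of a subsequence of the orbit.

The *lifetime* $H_t$ of node $t$ is the RG step at which it is deleted. Thus $\mathcal R^pG$ consists of the nodes with $H_t>p$, and we write $\rho_p$ for their density in time.

A *gap* is the run of nodes between two nodes that are higher than all of the run. Its *height* is the largest lifetime in it, or 0 if it is empty. Let $g^-$ and $g^+$ be the heights of the gaps between node $t$ and its nearest higher node on each side. Node $t$ becomes a local minimum exactly when both gaps have been emptied, so
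$$H_t=1+\max(g^-,g^+).\tag{3}$$

A *laminar trend* is the gap between two consecutive visits to $Y$, and a *$U$-gap* is the gap between two consecutive visits to $U$. A trend is increasing, so its $\ell\ge0$ nodes have lifetimes $1,\dots,\ell$. If it starts at $x_0$ and exits at $y=x_\ell\in Y$, we define its *depth*
$$D=\ell+L+R(y).$$
List the $\ell$ nodes of the trend and its $L+R$ records in increasing order. By induction on (3), the lifetime of a node outside $U$ is the largest rank it has in any such list. Hence:

- The height $g$ of a $U$-gap is the largest depth of a trend in it.
- A $U$-gap contains at most $\sum(D-p)_+$ nodes with $H>p$, the sum running over its trends.

### A. The height of a gap has a geometric tail

From now on $p\to\infty$. Choose $U=U_n$ and $V=U_{n'}\supset U$ such that, up to logarithmic factors, $v^{9/8}=\Lambda^{-p}$ and $\mu(V)=v^{3/4}$. Set
$$d=\lceil7\log(1/v)\rceil,\quad j_0=p-\lceil\log(1/v)\rceil,\quad\ell_0=j_0-d,\quad\delta=\Lambda^{-\ell_0}.$$
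Since $\log\Lambda<0.005$,
$$\Lambda^d\lesssim v^{-0.035},\qquad\Lambda^{-j_0}\lesssim v^{1.12},\qquad\delta\lesssim v^{1.085}.\tag{4}$$
Let $Z=[0,\psi^{\ell_0}(1))\subset[0,\delta]$ be the set of points that stay below $x_r$ for at least $\ell_0$ steps.

If $X_1\in Y$, then $X_t\in Z$ with $t\geq1$ requires $t>\ell_0$, and it means that the last $\ell_0$ branches were all $\psi$. This has conditional probability at most $K\delta$ given the chain at time $t-\ell_0$. By Lemma 2(b),
$$E_x\big[\#\{1\le t<\tau:X_t\in Z\};\ X_1\in Y\big]\le K\delta\,E_x\tau\lesssim\delta/v\lesssim v^{0.085}.\tag{5}$$

**Proposition 5.** *There is $\omega=\omega(p)$, with $v^{1/8}\lesssim\omega\lesssim v^{0.09}$, such that the following holds uniformly in $j\ge j_0$. The mean number of trends with $D>j$ in a $U$-gap is $(1+o(1))\,\omega\Lambda^{p-j}$, and*
$$P(g>j)=(1+o(1))\,\omega\Lambda^{p-j}+O(v^{0.16}).\tag{6}$$

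*Proof.* The density in time of trends with length $\ell$, exit point in $dy$ and $L=i$ is
$$(\psi^\ell)'(y)\,h(x)\,P_x(X_1\in Y,\ L=i)\,dy,\qquad x=\psi^\ell(y).\tag{7}$$
Because $f'(\psi^sy)=\Lambda+O(\Lambda^{-s})$, we have $(\psi^\ell)'(y)=\Lambda^{-\ell}\kappa(y)(1+O(\Lambda^{-\ell}))$, with $\kappa$ bounded above and away from 0.

*Trends with many records.* By (7) and Lemma 4, trends of length $\ell$ with $L+R=s$ have density at most $K\Lambda^{-\ell}\gamma^{-s}/v$. We sum over $s>d$ and $\ell>j-s$, and use $7\log(\gamma/\Lambda)>1.24$. This gives
$$\text{density of trends with $D>j$ and $L+R>d$}\ \le\ K\Lambda^{-j}v^{0.24}.\tag{8}$$

*The other trends.* A trend with $D>j\geq j_0$ and $L+R\le d$ has $\ell>\ell_0$, so it starts at some $x\in Z$. Couple the chains from $x$ and from $0$ by Lemma 3, and consider the event $X_1\in Y$. By Lemma 2(a) and (5), outside an event of probability $\lesssim v^{0.085}$ all of the following hold:

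- the two chains follow the same branches;
- neither visits $U$ before time $n$, so they have the same $\tau$;
- neither visits $Z$ during $[1,\tau)$.

Move the starting point $\xi$ from $x$ to $0$, keeping the branches fixed. A tie $X_s=X_t$ with $1\le s<t<\tau$ would give $X_{t-s}=\xi\in Z$. This is impossible, because visits to $Z$ are decided by the branches. So the two chains have the same ordering before $\tau$, and the same $L$. With $\lambda_i=h(0)P_0(X_1\in Y,\ L=i)$, we obtain
$$\sum_i\big|h(x)P_x(X_1\in Y,\ L=i)-\lambda_i\big|\lesssim v^{0.085}\qquad(x\in Z).$$

Insert this in (7), sum over $\ell>j-i-R(y)$, and integrate over $y$. The density of these trends differs from $M\Lambda^{-j}$ by $\lesssim\Lambda^{d-j}v^{0.085}\lesssim\Lambda^{-j}v^{0.05}$, where
$$M=\frac1{\Lambda-1}\sum_i\lambda_i\int_Y\mathbf 1\{i+R(y)\le d\}\,\Lambda^{i+R(y)}\kappa(y)\,dy .$$
Clearly $M\le K\Lambda^d$. Also $M\ge c$, because $\sum_i\lambda_i\ge c$ and, by Lemma 4, the region $i+R>d$ has mass at most $K\gamma^{-d}/v\to0$.

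The $U$-gaps have density $v$. Hence the first claim holds with $\omega=M\Lambda^{-p}/v$.

Finally, by (5), the mean number of pairs of trends in one $U$-gap that both start in $Z$ is $\lesssim\mu(Z)\,\delta/v^2\lesssim v^{0.17}$. The Bonferroni inequalities and (8) now give (6). ∎

### B. Successive gaps are almost independent

Give a node with value $x\in U$ the *level* $u=\mu([x,1))/v$. Levels are uniform on $(0,1)$, and a smaller level means a higher node. Put $N=\lceil v^{-0.13}\rceil$.

**Proposition 6.** *Consider $2N+1$ consecutive visits to $U$ in the stationary sequence of such visits, with levels $u_i$ and intervening gap heights $g_i$. They can be coupled with i.i.d. uniform levels $\hat u_i$ and an independent i.i.d. sequence $\hat g_i$ so that, with probability $1-O(v^{0.2})$:*

- *the $u_i$ and the $\hat u_i$ are in the same order, and $|u_i-\hat u_i|\lesssim v^{1/2}$;*
- *$\max(g_i,j_0)=\max(\hat g_i,j_0)$ for all $i$.*

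*In particular, $\hat g_i$ also satisfies (6).*

*Proof. Independent words.* Cut the orbit at its visits to $V$, and describe each piece by its word $w$. The points of $V$ with first-return word $w$ form an interval $J_w=\psi_w(V\cap[0,b_w))$, and these intervals are disjoint. Put $\nu(w)=\mu(J_w)/\mu(V)$. Lemma 2(a), applied to $V$, gives $\nu(w)\lesssim\mu(V)$.

Two backward chains that start in $V$ and follow the same branches return to $V$ at the same time. By Lemma 3, the law of the next word in backward time is therefore within $K\mu(V)$ of $\nu$ in total variation, whatever the starting point in $V$.

By (H2), the forward orbit of $z_n$ never returns to $V$. So each $J_w$ is either contained in $U$ or disjoint from it. We call $w$ *high* or *low* accordingly.

Start the backward chain from a visit to $U$, and couple its words one at a time with i.i.d. words of law $\nu$, until $2N+1$ high words have appeared. This takes $O(N\mu(V)/v)$ words on average, so the coupling fails with probability $\lesssim Nv^{1/2}$.

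*Levels.* For each high word $w$, draw an independent point of $J_w$ from the normalized $\mu$, and let $\hat u$ be its level. These levels are i.i.d. uniform, and $|u-\hat u|\le\mu(J_w)/v\lesssim v^{1/2}$. The two orders agree unless a high word is repeated, which has probability $\lesssim N^2v^{1/2}\lesssim v^{0.24}$.

*Heights.* In forward time, a $U$-gap is described by one high word followed by a string of low words. Let $\hat g$ be the largest depth among its trends outside the first $V$-gap, or 0 if there are none. Then $\hat g$ depends only on the string of low words, for three reasons.

1. The ordering inside a $V$-gap is fixed by its word. A tie for some starting point in $V$ would force an earlier return to $V$, as in the proof of Proposition 5.
2. Two visits to $V$ are compared by reading the words after them up to the first difference. Every high word lies above every low word, so we never need to know which high word comes next.
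3. A node of the first $V$-gap is never a record for a later trend, since a visit to $V$ lies in between.

In the i.i.d. sequence, the high words and the strings of low words are all independent. So the $\hat g_i$ are i.i.d. and independent of the $\hat u_i$.

The values $\max(g,j_0)$ and $\max(\hat g,j_0)$ can differ only if the first $V$-gap contains a trend with $D>j_0$. By (4) and (8), such a trend with $L+R>d$ occurs with probability $\lesssim v^{0.36}$ per $U$-gap. Any other such trend starts in $Z$. Using Lemma 2(a) for $U$ and Lemma 2(b) for $V$, its probability per $U$-gap is at most
$$\frac{\mu(Z)}v\,\sup_{x\in Z}P_x(\text{the first visit to $V$ lies in $U$})\ \lesssim\ \frac\delta v\cdot\frac v{\mu(V)}\ \lesssim\ v^{0.335}.$$
Summing over $2N$ gaps gives $O(v^{0.2})$. ∎

## IV. Renormalization group flow and its fixed points

We say that HV graphs *converge* if, for every $r$, the frequency of each ordering of $r$ consecutive nodes converges. The limits below come from stationary real sequences without ties, so each node has a higher one on both sides. Convergence then implies convergence of the degree distribution and of all degree block distributions. By the ergodic theorem, the frequencies along Lebesgue-almost every orbit equal the stationary ones.

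We will use a counting fact:
$$\begin{gathered}\text{adding nodes of density $\sigma$ changes the density of any event}\\ \text{about $r$ consecutive nodes by at most $r\sigma$.}\end{gathered}\tag{9}$$

### A. The random graph is not invariant

**Proposition 7.** *The fraction of nodes of degree 2 is $1/3$ in $G_{\rm rand}$ and $3/10$ in $\mathcal RG_{\rm rand}$. Hence no RG flow converges to $G_{\rm rand}$.*

*Proof.* In an i.i.d. series, the two gaps of a node have $i$ and $j$ nodes with probability $2/[s(s+1)(s+2)]$, where $s=i+j+1$. Lifetime 1 means $(i,j)=(0,0)$, which has probability $1/3$. Lifetime 2 means $(1,0)$, $(0,1)$ or $(1,1)$, with total probability $\frac1{12}+\frac1{12}+\frac1{30}=\frac15$. The fraction in $\mathcal RG_{\rm rand}$ is thus $\frac15/\frac23=\frac3{10}$.

Since $\mathcal R$ is local, convergence of $\mathcal R^pG$ to $G_{\rm rand}$ would make the fraction in $\mathcal R^{p+1}G$ tend to both values. ∎

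### B. A line of fixed points

Consider an *independent model* with cutoff $A$. Its nodes have i.i.d. levels, uniform on $(0,A)$. They are separated by elementary gaps, whose heights are i.i.d. integers, independent of the levels. Lifetimes are defined by (3). We give the nodes total density $A$, so that those with level in $du$ have density $du$.

Let $W_j(u)$ be the probability that a gap between consecutive nodes of level below $u$ has height at most $j$. Such a gap is elementary with probability $u/A$. Otherwise its highest node has a level $s\in(u,A)$, with density $u/s^2$, and splits it into two independent gaps of law $W(s)$. Thus
$$W_j(u)=\frac uA\,W_j(A)+u\int_u^AW_{j-1}(s)^2\,\frac{ds}{s^2},\qquad j\in\mathbb Z.\tag{10}$$

**Lemma 8.** *Let $\Delta$ be the absolute difference of two $[0,1]$-valued solutions of (10). Let $B$ be a finite nonnegative combination of functions $\zeta^{-j}(u/A)^{1-2\zeta}$ with $\zeta\ge1$. If $\Delta_j(A)\le B_j(A)$ for all $j$, then $\Delta_j(u)\le B_j(u)$ for all $j$ and $0<u\le A$. In particular, $W(A)$ determines the solution.*

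*Proof.* We have $\Delta_j(u)\le\frac uA\Delta_j(A)+2u\int_u^A\Delta_{j-1}(s)\,s^{-2}ds$, and $B$ satisfies the same relation with equality. The bounded function $e=\sup_j(\Delta_j-B_j)_+$ therefore obeys $e(u)\le2u\int_u^Ae(s)\,s^{-2}ds$. It vanishes by Gronwall's inequality. ∎

Let $\Lambda_c=2.155\ldots$ be the root above 1 of $2\Lambda\log\Lambda=2\Lambda-1$. The number $2\Lambda_c=4.311\ldots$ is the height constant of binary search trees [11]. In this subsection $\Lambda$ is any number in $(1,\Lambda_c)$.

**Theorem 9.** *For each $\Lambda\in(1,\Lambda_c)$ there is a stationary random HV graph $G_\Lambda$ such that $\mathcal RG_\Lambda=G_\Lambda$ in law, and*
$$P(k=2)=1-\Lambda^{-1/\beta},\qquad P(k_{\rm in}=r)=P(k_{\rm out}=r)=2^{-r}\quad(r\ge1).$$
*Here $k_{\rm in}$ and $k_{\rm out}$ count the links to the past and to the future. Different values of $\Lambda$ give different graphs.*

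*Proof. The wave.* We recall the construction of the known profile [13,14]. Since $\Lambda<\Lambda_c$, some $\alpha\in(1,2]$ satisfies $2\Lambda^\alpha<1+\alpha\beta$. Consider nonincreasing functions $\phi:[0,\infty)\to[0,1]$ at finite distance from $e^{-s}$ in the metric $\sup_{s>0}|\phi_1-\phi_2|/s^\alpha$. The map
$$\phi\mapsto\int_0^1\phi(\Lambda t^\beta s)^2\,dt$$
has Lipschitz constant at most $2\Lambda^\alpha/(1+\alpha\beta)<1$. It sends $e^{-s}$ to $1-s+O(s^2)$, because $2\Lambda=1+\beta$, so it preserves this complete metric space.

Its fixed point satisfies $\phi(s)=1-s+O(s^\alpha)$, and hence $1-\phi(s)\le Ks$. Also $\phi(\infty)=\phi(\infty)^2<1$, so $\phi(\infty)=0$. Therefore
$$W^*_j(u)=\phi(\Lambda^{-j}u^{-\beta})$$
is a distribution function in $j$. The substitution $s=u/t$ gives $W^*_j(u)=u\int_u^\infty W^*_{j-1}(s)^2s^{-2}ds$, so $W^*$ solves (10) for every $A$.

*The graph.* Let $\mathcal M_A$ be the independent model whose elementary heights have law $W^*(A)$. By Lemma 8, the nodes of level below $A$ in $\mathcal M_{A'}$, $A'>A$, form a copy of $\mathcal M_A$. Call a node a *survivor* if $H>0$. Survivors have density
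$$\sigma_A=\int_0^A\big(1-W^*_{-1}(u)^2\big)\,du .$$
Since $\beta>1$, this increases to a finite limit $\sigma_\infty>0$.

By (9), the joint law of the levels and lifetimes of $r$ consecutive survivors is Cauchy in total variation as $A\to\infty$. The limit is a stationary sequence $(u_i,H_i)$ without ties in $u$. We define $G_\Lambda$ as the HV graph of $(-u_i)$.

*Invariance.* In $\mathcal M_A$, a survivor with $H=1$ has no survivor in its two gaps, so it is a local minimum among survivors. A survivor with $H\ge2$ has a survivor in one of its gaps, unless it borders an elementary gap of positive height. Those gaps have density $A(1-W^*_0(A))\le KA^{1-\beta}\to0$. So in $G_\Lambda$ the nodes of degree 2 are exactly those with $H=1$.

Now $W^*_{j+1}(u)=W^*_j(\Lambda^{1/\beta}u)$. Hence the map $(u,H)\mapsto(\Lambda^{1/\beta}u,H-1)$ carries $\mathcal M_A$ to $\mathcal M_{\Lambda^{1/\beta}A}$. This proves invariance, and shows that the nodes with $H>1$ have density $\Lambda^{-1/\beta}\sigma_\infty$. The formula for $P(k=2)$ follows. It is strictly increasing on $(1,\Lambda_c)$, so the graphs are distinct.

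*Directed degrees.* In $\mathcal M_A$, call the highest nodes of the two gaps of a node its children. Every ancestor of a survivor survives. Among survivors, a node has $k_{\rm out}>r$ exactly when it has a surviving descendant at the address (right, left, …, left) of length $r$.

The two gaps of any node are exchangeable, so all $2^r$ addresses are equally likely to be occupied. Every survivor has exactly one ancestor $r$ generations up, so by stationarity the mean number of occupied addresses is 1. Thus $P(k_{\rm out}>r)=2^{-r}$. The same argument applies to $k_{\rm in}$, and both laws pass to the limit $A\to\infty$. ∎

### C. Convergence of the intermittent flow

**Theorem 10.** *Let $F$ satisfy (H1) and (H2), and let $G$ be the HV graph of a Lebesgue-typical orbit. Then*
$$\mathcal R^pG\to G_\Lambda,\qquad\frac{\rho_{p+1}}{\rho_p}\to\Lambda^{-1/(2\Lambda-1)} .$$
*In particular, (1) holds for $x\mapsto(1+\epsilon)x+x^3\bmod1$ and almost every $\epsilon\in(0,1/200]$.*

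*Proof.* Put $u_*=\omega^{1/\beta}$. Then $u_*\to0$ and $u_*\ge\omega\gtrsim v^{1/8}$. Since $2^{j_0-p}\le v^{0.69}$, we have
$$\frac{v^{0.16}\log(1/u_*)}{u_*}\to0,\qquad\frac{2^{j_0-p}}{u_*^3}\to0,\qquad Nu_*\to\infty .\tag{11}$$

*Step 1: the independent model selects the wave.* Take the independent model with cutoff 1, and with elementary heights either $\overline g=\max(\hat g,j_0)$ or $\underline g=\hat g\,\mathbf 1\{\hat g>j_0\}$. On the coupling event of Proposition 6, the true heights lie between these two. In either case, compare its solution $W$ of (10) with the solution $\widetilde W_j(u)=W^*_{j-p}(u/u_*)$.

Note that $\omega\Lambda^{p-j_0}\to0$. So (6) and the expansion of $\phi$ give, for all $j\in\mathbb Z$,
$$|W_j(1)-\widetilde W_j(1)|\le o(1)\,\Lambda^{p-j}u_*^\beta+Kv^{0.16}+2^{j_0-j}.$$
The last term covers $j<j_0$. Lemma 8, with $\zeta=\Lambda,1,2$, yields
$$|W_j(u)-\widetilde W_j(u)|\le o(1)\,\Lambda^{p-j}(u_*/u)^\beta+Kv^{0.16}u^{-1}+2^{j_0-j}u^{-3}.\tag{12}$$

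*Step 2: the highest nodes of the orbit converge to $\mathcal M_A$.* Fix $A\ge1$. Call the nodes of $U$ with level below $Au_*$ the *skeleton*. It has density $Avu_*$. By (11) and (12), $W_{p+i}(Au_*)\to W^*_i(A)$ for every $i\in\mathbb Z$, for both choices of heights. Lifetimes are monotone in the elementary heights. The two models are ordered and have the same limit law, so their skeleton gap heights agree with probability tending to 1.

In Proposition 6, the true and model skeletons coincide except with an additional probability $\lesssim Nv^{1/2}$. The total failure probability is $o(u_*)$. It therefore still tends to 0 after we condition on the central node lying in the skeleton. As $Nu_*\to\infty$, the window contains any fixed number of skeleton nodes on each side, with probability tending to 1.

Hence the ordering of the true skeleton, together with its gap heights minus $p$, converges in law to $\mathcal M_A$ on finite windows. In $\mathcal M_A$, the lifetime of a node and the identity of the next $r$ survivors are almost surely decided by a finite window. So the density of each ordering of $r$ consecutive skeleton nodes with $H>p$, divided by $vu_*$, converges to the corresponding density for survivors in $\mathcal M_A$.

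*Step 3: few other nodes survive.* By Proposition 5, the nodes outside $U$ with $H>p$ have density at most
$$Kv\sum_{j\ge p}\omega\Lambda^{p-j}\le Kvu_*^\beta=o(vu_*).$$

Next consider a node of $U$ at the centre of the window. Outside an event of probability $O(v^{0.2}+1/N)=o(u_*)$, the coupling succeeds and the window contains a higher node on each side. The lifetime of the node is then at most its lifetime in the model with heights $\overline g$. By (11) and (12), the probability that it has $H>p$ and is not in the skeleton is at most
$$\int_{Au_*}^1\big(1-W_{p-1}(u)^2\big)\,du+o(u_*)\le u_*\big(KA^{1-\beta}+o(1)\big).$$
Altogether, the nodes of $\mathcal R^pG$ outside the skeleton have density at most $vu_*(KA^{1-\beta}+o(1))$.

*Step 4: conclusion.* Combine Steps 2 and 3 using (9). Let $p\to\infty$ and then $A\to\infty$. We obtain $\rho_p/(vu_*)\to\sigma_\infty$, and the frequency of every ordering in $\mathcal R^pG$ converges to its probability in $G_\Lambda$. The fraction of nodes of degree 2 in $\mathcal R^pG$ is $1-\rho_{p+1}/\rho_p$, so Theorem 9 gives the ratio. The last statement follows from Lemma 1. ∎

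Near the bifurcation, the limit has the degree distribution
$$P(2)=\epsilon-3\epsilon^2+O(\epsilon^3),\qquad P(k)=2^{2-k}+O(\epsilon)\quad(k\ge3).$$
For the second formula, note that $P(k_{\rm in}=1)=P(k_{\rm out}=1)=1/2$. This forces $P(k_{\rm in}>1,\,k_{\rm out}>1)=P(2)$, so all but a fraction $O(\epsilon)$ of the nodes have exactly one directed degree equal to 1. By contrast, $G_{\rm rand}$ has $P(k)=\frac13(\frac23)^{k-2}$ [1].

## V. Conclusions

The chaotic side of the RG diagram of type-II intermittency contains a line of fixed points, and the multiplier $\Lambda=1+\epsilon$ selects the limit of the flow. The laminar nodes do disappear, as argued in [4]: their density after $p$ steps is of order $\Lambda^{-p}$, against $\rho_p=\Lambda^{-p/\beta+o(p)}$. However, the longest trends delay the removal of the nodes above them, and this leaves a permanent bias in which high nodes survive. The limit has the same in- and out-degree distributions as an uncorrelated series [19], so $\epsilon$ is seen only in their joint law.

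The convergence theorem is asymptotic, and its error terms become small only for $p\gg\epsilon^{-2}$. It does not cover $\epsilon>1/200$ or the null set of parameters that violate (H2). We have also not determined the flow of $G_{\rm rand}$ itself, which we expect to converge to the endpoint $\Lambda=\Lambda_c$ of the line.

## References

1. B. Luque, L. Lacasa, F. Ballesteros, J. Luque, Phys. Rev. E **80**, 046103 (2009).
2. B. Luque, L. Lacasa, F. J. Ballesteros, A. Robledo, arXiv:1109.1496 and arXiv:1201.2514.
3. Á. M. Núñez, B. Luque, L. Lacasa, J. P. Gómez, A. Robledo, arXiv:1301.4850.
4. Á. M. Núñez, L. Lacasa, J. P. Gómez, *Horizontal Visibility graphs generated by type-II intermittency*, arXiv:1310.0690.
5. J. Calero-Sanz, B. Luque, L. Lacasa, arXiv:2212.06632.
6. J. Vuillemin, Commun. ACM **23**, 229 (1980).
7. C. Stephen, arXiv:1906.08825.
8. J. Neveu, *Erasing a branching tree*, Adv. Appl. Probab., supplement (1986).
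9. Y. Kovchegov, I. Zaliapin, arXiv:1905.02629; Y. Kovchegov, G. Xu, I. Zaliapin, arXiv:2201.01899.
10. H. Stepanyants, P. L. Krapivsky, H. Hartle, D. Krioukov, arXiv:2608.04303.
11. L. Devroye, J. ACM **33**, 489 (1986).
12. S. N. Majumdar, P. L. Krapivsky, arXiv:cond-mat/0109313.
13. M. Drmota, J. ACM **50**, 333 (2003); B. Chauvin, M. Drmota, Algorithmica **46**, 299 (2006).
14. J. D. Biggins, J. Appl. Probab. **14**, 25 (1977); R. Durrett, T. M. Liggett, Z. Wahrsch. Verw. Gebiete **64**, 275 (1983).
15. M. Bramson, Mem. Amer. Math. Soc. **44**, no. 285 (1983).
16. A. Lasota, J. A. Yorke, Trans. Amer. Math. Soc. **273**, 375 (1982).
17. F. Hofbauer, G. Keller, Math. Z. **180**, 119 (1982).
18. M. Hirata, B. Saussol, S. Vaienti, Commun. Math. Phys. **206**, 33 (1999).
19. L. Lacasa, Á. Núñez, É. Roldán, J. M. R. Parrondo, B. Luque, Eur. Phys. J. B **85**, 217 (2012).
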